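\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[tm]{Definition}

\newcommand{\proj}{\mathbb P}
\newcommand{\com}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cll}{\mathcal L}
\newcommand{\mbar}{\overline{\mathcal M}}
\newcommand{\vh}{\vec h}
\newcommand{\vi}{\vec{\imath}}
\newcommand{\vep}{\vec\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\pagestyle{plain}
\title[Vakil's recursions]{A Short Proof of Vakil's Recursions for Rational and Elliptic Curves in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vakil's recursive formulas for the number of rational and elliptic curves in $\proj^n$ with prescribed incidences and prescribed contact with a hyperplane $H$, and of the equalities of divisors behind them. The two genera are treated together. We regard a map to $\proj^n$ as a line bundle with an equation for $H$ and $n$ further sections, and follow the degeneration of that one equation. A parameter count then finds the components of the limit, and an explicit chart gives their multiplicities.
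\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the curves of degree $d$ and genus $0$ or $1$ in $\proj^n$ that meet given general linear spaces and have given orders of contact with a hyperplane $H$ along given general subspaces of $H$. Vakil [V] counts them by moving one of the linear spaces into $H$. Each curve then degenerates to a {\em comb}, made of a spine lying in $H$ and teeth not lying in $H$. A comb is counted with the product of the orders of contact of its teeth with $H$ at the nodes. We reprove the resulting recursive formulas (Theorem \ref{numbers}, which is Theorems 2.20 and 3.22 of [V]) and the equalities of divisors from which they come (Theorem \ref{divisors}, which is Theorems 2.19 and 3.21 of [V]).

The method is the following. A map $C\to\proj^n$ is a line bundle $L$ with sections $s_0,\dots,s_n$, where $s_0$ is the equation of $H$. The contact conditions involve only $s_0$, and when $H^1(L)=0$ the other sections move freely. So it is enough to see how the Cartier divisor of $s_0$ degenerates. Near a node $xy=z$ of a comb it has equation $y^m$. Along the spine it has equation $t$, where $t$ is a parameter on the base. Hence $t$ is a unit times $z^m$ at every node, and these equations give the multiplicity.

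Recursions without tangency conditions were found by Kontsevich and Manin [KM] in genus $0$, and by Getzler [Ge] for elliptic space curves. Caporaso and Harris [CH] treated plane curves of any genus by specializing points to a line. The proof in [V] analyzes deformations of branched covers of $\proj^1$, and transfers the result to $\proj^n$ by showing that linear projection is a smooth morphism of moduli stacks. Gathmann [Ga] extended the genus $0$ formula to very ample hypersurfaces; for hyperplanes he follows [V], and quotes it for the smoothing of combs. Battistella, Nabijou and Ranganathan [BNR] obtained a more general genus $1$ recursion from a logarithmic desingularization built with elliptic singularities. The proof below needs no branched covers, obstruction theory, logarithmic structures or desingularization, and it quotes no result from these papers.

Several of its ideas are borrowed. The specialization, the local equations in Proposition \ref{chart}, and Lemma \ref{ghost} are due to Vakil. Isolating the pair $(L,s_0)$ is a standard device in relative Gromov--Witten theory (cf. [ACW]). Twisting by components of a special fiber comes from limit linear series [EH], and the local form $y^m$ is J. Li's predeformability condition [L]. Our contribution is to build from these a direct chart on the space of stable maps, and a parameter count that covers all the degenerations at once.

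\subsection{Notation and basic results}

We work over $\com$, and local arguments are analytic. Fix $n,d\geq1$, a genus $g\in\{0,1\}$, and coordinates $X_0,\dots,X_n$ with $H=\{X_0=0\}$. For a map $f:C\to\proj^n$, put $L=f^*\oh(1)$ and $s_a=f^*X_a$. Moduli spaces are stacks unless we say otherwise. A number of parameters means the dimension of a stack, so automorphisms count negatively.

We use that the stack $\mbar_{g,N}(\proj^n,d)$ of stable maps is proper and Deligne--Mumford, and that its universal curve is $\mbar_{g,N+1}(\proj^n,d)$ (cf. [FP]). We also use Bertini's theorem in the following form [Kl]. Let $A$ be reduced and of pure dimension, with a morphism to a projective space, and let $A'\subset A$ be closed and nowhere dense. Then the preimage of a general hyperplane is empty or generically reduced of pure codimension $1$, and none of its components lies in $A'$.

Call a stable map {\em special} if $H^1(C,L)\neq0$. If it is not special, then $h^0(C,L)=d+1-g$.

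\begin{lm}\label{special}
A stable map is special if and only if $g=1$ and it contracts a connected subcurve of arithmetic genus $1$.
\end{lm}

\begin{proof}
If a component $A\cong\proj^1$ meets the rest of $C$ in a single point $r$, then $H^1(A,L(-r))=0$, so deleting $A$ does not change $H^1(L)$. Repeating this leaves $\proj^1$ if $g=0$. If $g=1$ it leaves a smooth curve or a cycle of rational curves, with trivial dualizing sheaf. There $H^1(L)$ is dual to $H^0(L^{-1})$, which is nonzero exactly when $f$ is constant.
\end{proof}

Call an irreducible family of stable maps {\em negligible} if the cycle $f_*[C]$ and the images of the marked points together vary in a family of smaller dimension. A negligible family is not ``enumeratively meaningful'' in the sense of [V], and it is never a single point.

\section{Rational and Elliptic Curves in Projective Space}

\subsubsection*{Example: a plane cubic breaking into a line and a conic}
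Let $\pi(x)$ be a cubic polynomial with distinct roots and $\pi(0)=\pi(1)=1$. For $z\neq0$ the map
$$f_z(x)=[\,z^2\pi(x):x^2:x^3+zx\,]$$
meets $H$ at the roots of $\pi$. Let $z\to0$. With $x$ fixed, the limit is the line $H$. With $y=z/x$ fixed, it is the conic $[y^2:1:y]$, which is tangent to $H$. Near the node $xy=z$, the equation $X_0/X_1$ of $H$ is a unit times $y^2$. At the point $x=1$ it equals $z^2$. So this point reaches $H$ to second order in $z$, and the comb should count twice. Proposition \ref{chart} carries out this calculation in general.

\subsection{Notation and summary}

Our curves have $N$ marked points, of two kinds. The {\em contact points} $p$ carry multiplicities $m_p\geq1$ with sum $d$, and we put $P=\sum m_p\,p$. The others are {\em free points}. Let $W^\circ\subset\mbar_{g,N}(\proj^n,d)$ be the locus of maps with $C$ smooth and $f^*H=P$, and let $W$ be its closure, with the reduced structure.

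For such a map $(L,s_0)\cong(\oh_C(P),1)$. Thus $W^\circ$ is open in the vector bundle with fiber $H^0(\oh_C(P))^{\oplus n}$ over the stack of smooth pointed curves, and $W$ is empty or irreducible of dimension
$$w=3g-3+N+n(d+1-g).$$
If $C$ is nodal, $f$ is not special and $f^*H=P$, we can smooth the pointed curve and extend $s_1,\dots,s_n$ as sections of $\oh(P)$. So $f\in W$, and admitting such maps, as [V] does, leaves $W$ unchanged.

Fix a free point $q$. Let $D$ be the Cartier divisor $\{f(q)\in H\}$ on $W$; it is disjoint from $W^\circ$. We first determine $D$, and impose incidence conditions only in Subsection \ref{recursive}.

\begin{defn}
A {\em comb} is a nonspecial stable map, from a curve with irreducible components $C(0),\dots,C(l)$, $l\geq0$, satisfying the following conditions.
\begin{enumerate}
\item[Y1.] The components are smooth, every node joins the {\em spine} $C(0)$ to one of the {\em teeth} $C(1),\dots,C(l)$, and $q\in C(0)$.
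\item[Y2.] The spine is mapped into $H$. On each tooth, $f^*H$ is the divisor $P|_{C(k)}+\sum_{r\in C(k)}m_r\,r$, where $r$ runs over the nodes and $m_r\geq1$.
\item[Y3.] $L|_{C(0)}\cong\oh_{C(0)}\bigl(P|_{C(0)}-\sum_r m_r\,r\bigr)$.
\end{enumerate}
Its {\em type} $\theta$ is its dual graph, labeled with the genera, the degrees, the marked points and the $m_r$. Put $\mu(\theta)=\prod_r m_r$, and let $Y_\theta$ be the closure of the locus of combs of type $\theta$.
\end{defn}

If the spine is rational, Y3 follows from Y2 by comparing degrees. In genus $1$ there are three shapes:
\begin{enumerate}
\item[a)] one tooth is elliptic;
\item[b)] all components are rational, and one tooth has two nodes;
\item[c)] the spine is elliptic, and so has positive degree by Lemma \ref{special}.
\end{enumerate}
The $Y_\theta$ are the loci called $Y$ in genus $0$, and $Y^a$, $Y^b$, $Y^c$ in genus $1$, in [V].

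\subsection{Preliminary results}

Every point $f:C\to\proj^n$ of $W$ is the central fiber of a family $\cc\to\proj^n$ over a disc with coordinate $\tau$, whose other fibers lie in $W^\circ$. Fix such a family. The surface $\cc$ is normal, with equation $xy=z(\tau)$ near each node of $C$. The divisor of $s_0$ on $\cc$ is
$$P+\sum_A a_A\,A,$$
where $A$ runs over the components of $C$ and $a_A\geq0$. Call $A$ {\em inner} if $f(A)\subset H$, that is, if $a_A>0$. Thus $f^{-1}(H)$ is the union of the contact points and the inner components.

\begin{lm}\label{node}
At a node, let the branches $y=0$ and $x=0$ belong to $A$ and $A'$, with $a_A\geq a_{A'}$. Then there is an integer $m\geq0$ with
$$s_0=(\text{unit})\cdot\tau^{a_{A'}}y^m,\qquad m\cdot\ord z=a_A-a_{A'}.$$
\end{lm}

\begin{proof}
Trivialize $L$ near the node and put $u=s_0/\tau^{a_{A'}}$. The divisors of $u$ and $y$ are the branch $y=0$ with multiplicities $a_A-a_{A'}$ and $\ord z$. By normality, $u^{\ord z}$ is a unit times $y^{a_A-a_{A'}}$. Restrict to the branch $x=0$, on which $y$ is a coordinate, and let $m$ be the order of $u$ there. We get $m\cdot\ord z=a_A-a_{A'}$. Hence $u/y^m$ has no zeros or poles, and is a unit.
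\end{proof}

On each component $A$, the section $s_0/\tau^{a_A}$ restricts to a rational section $\sigma_A$ of $L|_A$. If $A$ is not inner, this is $s_0|_A$. By the lemma, $\sigma_A$ is invertible at any node of $A$ itself, and
\begin{equation}\label{twist}
\operatorname{div}\sigma_A=P|_A+(\text{a divisor supported where $A$ meets other components}).
\end{equation}
At a node as in the lemma, the orders are $-m$ on $A$ and $m$ on $A'$.

Now suppose $f$ is special. Let $G$ be the largest connected contracted subcurve of arithmetic genus $1$. The rest of $C$ consists of $k\geq1$ trees $S_1,\dots,S_k$ of rational curves. Each $S_j$ meets $G$ in one point $r_j$, and its component through $r_j$ is not contracted. Let $\overline C$ be the curve obtained by joining the $S_j$ at a single point $o=r_1=\dots=r_k$, with independent tangent directions. The map $f$ descends to $\overline C$.

\begin{lm}[cf. {[V, Lemma 3.14]}]\label{ghost}
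The $1$-jets of $s_0,\dots,s_n$ at $o$ do not span the $(k+1)$-dimensional space $L/\mathfrak m_o^2L$.
\end{lm}

\begin{proof}
Let $\rho:\cc\to\cc'$ be the Stein factorization of the map from $\cc$ to the product of $\proj^n$ and the disc. It contracts $G$ to a point $o$ and has finite fibers over a punctured neighborhood of $o$. So $M=(R^1\rho_*\oh_\cc)_o$ has finite length. It is nonzero, because it surjects onto $H^1(G,\oh_G)$. Hence multiplication by $\tau$ has a kernel on $M$, and the first map in the exact sequence
$$(\rho_*\oh_\cc)_o\longrightarrow(\rho_*\oh_C)_o=\oh_{\overline C,o}\longrightarrow M\stackrel{\tau}{\longrightarrow}M$$
is not surjective. But if the jets spanned, $f$ would embed $\overline C$ near $o$. Every germ in $\oh_{\overline C,o}$ would then come from $\proj^n$, and so extend to $\cc$.
\end{proof}

\subsection{The components of the degeneration}

\begin{pr}\label{list}
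Let $K$ be a component of $D$. Either the general point of $K$ is a comb, or $K$ is negligible and consists of special maps.
\end{pr}

\begin{proof}
We have $\dim K=w-1$. To a map $f\in K$ and a smoothing as above, attach the labeled dual graph, the set of inner components, and the orders of the $\sigma_A$ at the nodes. There are countably many possibilities, so it suffices to bound the number of parameters with these data fixed. Since $f(q)\in H$ and $q$ is not a contact point, $q$ lies on an inner component.

{\em Step 1: The line bundle and its first section.} Suppose $C$ has $c$ inner components and $\nu$ nodes, of which $\nu_1$ are points where an inner component meets another component. The pointed curve depends on $3g-3+N-\nu$ parameters. By (\ref{twist}) it determines each pair $(L|_A,s_0|_A)$ up to isomorphism.

These pieces must be glued wherever two components meet. If neither is inner, then $s_0$ is nonzero at the node and dictates the gluing. Each of the other $\nu_1$ gluings is one parameter. Rescaling $L$ on the inner components gives a $c$-dimensional group of isomorphisms. So the pointed curve, $L$ and $s_0$ depend on at most
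\begin{equation}\label{count}
3g-3+N-(\nu-\nu_1)-c
\end{equation}
parameters.

{\em Step 2: Nonspecial maps.} Suppose the general map in $K$ is not special. The sections $s_1,\dots,s_n$ add $n(d+1-g)$ parameters, so
$$w-1\leq w-(\nu-\nu_1)-c.$$
As $c\geq1$, this forces $c=1$ and $\nu=\nu_1$, which gives Y1. Conditions Y2 and Y3 follow from Lemma \ref{node} and (\ref{twist}).

{\em Step 3: Special maps.} Otherwise $g=1$ and $w=N+nd$, and all maps in $K$ are special by semicontinuity. The cycle $f_*[C]$ and the images of the marked points are determined by the induced map on $\overline C$. We count these induced maps.

Suppose the trees contain $N'$ marked points and $c'$ inner components in all. Apply (\ref{count}) to each $S_j$, with $r_j$ as an additional marked point. This gives at most $N'-2k-c'$ parameters in total. Gluing the line bundles at $o$ adds $k-1$. By Lemma \ref{ghost}, the jets of the $s_a$ lie in a hyperplane of $L/\mathfrak m_o^2L$, and the choice of hyperplane adds $k$.

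The bundle $L(-2r_j)$ has degree at least $-1$ on the component of $S_j$ through $r_j$, and nonnegative degree on the others. As in Lemma \ref{special}, it has no $H^1$. So the sections of $L$ on $\overline C$ with zero jet form a space of dimension $\sum_j(\deg L|_{S_j}-1)=d-k$. Those with jet in the hyperplane form a space of dimension at most $d$. Thus $s_1,\dots,s_n$ add at most $nd$ parameters, and the total is at most
$$(N'-2k-c')+(k-1)+k+nd=w-1-(N-N')-c'.$$
If $q\in G$ then $N>N'$, and otherwise $c'>0$. Either way the total is less than $w-1$, so $K$ is negligible.
\end{proof}

\subsection{Multiplicity calculations}

\begin{pr}\label{chart}
Every comb $f$ lies in $W$. Near $f$, the support of $D$ consists of the combs of the same type $\theta$, and $D$ has multiplicity $\mu(\theta)$ along it. More precisely, up to smooth factors, the germ of $W$ at $f$ is the germ at the origin of the curve
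\begin{equation}\label{model}
\{\,t=z_r^{m_r}\ \text{ for all nodes } r\,\},
\end{equation}
and $D$ is given by $t=0$.
\end{pr}

\begin{proof}
{\em Step 1: Stabilizing the curve.} Adding a free point replaces $W$ by its preimage in the universal curve, which is flat over the space of maps and is smooth over it at any smooth point of $C$. So adding free points on $C$ does not affect the statement. We may thus assume that the pointed curve is stable and has no automorphisms.

Let $B$ be a small neighborhood of this curve in $\mbar_{g,N}$. Among the coordinates on $B$ there is one, $z_r$, for each node $r$. Near $r$ the universal curve is $x_ry_r=z_r$, and the spine is $y_r=0$. Choose $X_1$ so that $s_1(q)\neq0$. Then $s_0(q)/s_1(q)$ is a local equation for $D$.

{\em Step 2: The base.} Let
$$T=\{\,(b,(\lambda_r),t)\in B\times\textstyle\prod_r\com^*\times\com\ :\ t=\lambda_rz_r^{m_r}\text{ for all }r\,\}.$$
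Using $\lambda_r^{1/m_r}z_r$ as a coordinate in place of $z_r$ identifies $T$ locally with the product of a manifold and the curve (\ref{model}). That curve is finite and flat of degree $\mu(\theta)$ over the $t$-line. It is unramified for $t\neq0$ and has one point over $t=0$. Hence $T$ is reduced, $\{t\neq0\}$ is dense in $T$, and the divisor of $t$ is $\mu(\theta)$ times the manifold $T_0$ on which $t$ and all the $z_r$ vanish.

{\em Step 3: The line bundle.} Pull the universal curve back to $T$. The fibers over $t\neq0$ are smooth, and those over $T_0$ have a spine and teeth as $C$ does. Define a Cartier divisor $Z$ on this family by the local equations
$$y_r^{m_r}\ \text{ near }r,\qquad t\ \text{ off the teeth},\qquad 1\ \text{ off the spines}.$$
They agree up to units on overlaps: near $r$ we have $t=\lambda_rx_r^{m_r}y_r^{m_r}$, where $x_r$ is invertible off the teeth and $y_r$ is invertible off the spines.

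Let $\cll=\oh(P+Z)$, with canonical section $s_0$. Put $\sigma=s_0/t$, which generates $\cll$ along $q$. Near $r$, the bundle $\cll$ is generated by $s_0/y_r^{m_r}=\lambda_rx_r^{m_r}\sigma$. Hence, on a fiber over $T_0$:
\begin{enumerate}
\item[($*$)] $s_0$ vanishes on the spine and has divisor $P+\sum m_r\,r$ on the teeth, while $\sigma$ has divisor $P-\sum m_r\,r$ on the spine.
\end{enumerate}
Moreover
\begin{equation}\label{glue}
\lambda_r=\frac{(s_0/y_r^{m_r})(r)}{(x_r^{m_r}\sigma)(r)},
\end{equation}
with the numerator evaluated on the tooth and the denominator on the spine.

Conversely, take any line bundle on such a fiber, with a section $s_0$ and a rational section $\sigma$ on the spine satisfying ($*$). Its restriction to each component is determined up to a unique isomorphism preserving $s_0$ or $\sigma$, and (\ref{glue}) records the gluing. So these triples have no automorphisms and are classified by $(\lambda_r)$. By Y2 and Y3, the comb $f$ gives such a triple, if we normalize $\sigma$ by $\sigma(q)=s_1(q)$. This singles out a point of $T_0$.

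{\em Step 4: The chart.} Since $f$ is not special, the spaces of sections of $\cll$ on the fibers form a vector bundle over $T$ near this point. Evaluation at $q$ is surjective on it. Therefore
$$V=\{\,\text{a point of $T$ and sections $s_1,\dots,s_n$ of $\cll$ on its fiber}\ :\ s_1(q)=\sigma(q)\,\}$$
is smooth over $T$. Let $v\in V$ be the point given by $f$. Near $v$ the sections $s_0,\dots,s_n$ have no common zero. They define a morphism $\varphi$ from $V$ to the space of stable maps, with $s_0(q)/s_1(q)=t$. It takes $\{t\neq0\}$ into $W^\circ$, and hence $V$ into $W$. It takes $\{t=0\}$ to combs of type $\theta$. In particular $f\in W$.

{\em Step 5: $\varphi$ is an embedding at $v$.} View a tangent vector killed by $d\varphi$ as a family over $\com[\varepsilon]/(\varepsilon^2)$. The map determines $b$ and $t$, so these are constant. There is an isomorphism of $\cll$ with the constant bundle $L$ that respects $s_0,\dots,s_n$. It respects $\sigma$ on the spine too, because $\sigma$ is determined by its divisor and by $\sigma(q)=s_1(q)$. By (\ref{glue}) the $\lambda_r$ are constant. The isomorphism is then the identity, so the $s_a$ are constant and the tangent vector is zero.

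{\em Step 6: $\varphi$ is onto a neighborhood of $f$ in $W$.} If not, some arc through $f$ would lie in $W^\circ\setminus\varphi(V)$ for $\tau\neq0$. Take any arc through $f$ that lies in $W^\circ$ for $\tau\neq0$; we lift it to $V$.

The arc gives functions $b(\tau)$ and $t(\tau)=s_0(q)/s_1(q)$. The order of $s_0$ is $\ord t$ along the spine and $0$ along the teeth. By Lemma \ref{node}, $s_0$ is a unit times $y_r^{m_r}$ near $r$, and $m_r\ord z_r=\ord t$. So each $\lambda_r=t/z_r^{m_r}$ is a unit, and we obtain an arc in $T$. Along it $P+Z$ pulls back to the divisor of $s_0$, since the local equations agree. Thus $(L,s_0)$ is the pullback of $(\cll,s_0)$, and $s_1,\dots,s_n$ lift the arc to $V$. At $\tau=0$ we recover the triple attached to $f$ in Step 3, so the lift passes through $v$.

Hence $\varphi$ is an isomorphism between the reduced germs $(V,v)$ and $(W,f)$, and the proposition follows from Step 2.
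\end{proof}

To pass from stacks to coarse spaces and to numbers of points, we check that automorphisms do not intervene.

\begin{lm}\label{aut}
Let $n\geq2$. The general map in $W$ has no nontrivial automorphism. The same holds in each component of $Y_\theta$, unless $g=1$ and the component is negligible.
\end{lm}

\begin{proof}
An automorphism $\gamma$ has finite order. So if it preserves a component $A$ and fixes a point at which $f|_A$ is an immersion, it is the identity on $A$. As $q$ is a general point of its component, this settles $W$, and shows that $\gamma$ is the identity on a spine of positive degree. A contracted spine is a $\proj^1$ on which $\gamma$ fixes $q$ and a contact point (there is one by Y3), and permutes the nodes. The nodes are in general position, so again $\gamma$ is the identity there.

Thus $\gamma$ preserves each tooth $A$ and fixes its nodes. Let $r$ be one of them, and choose coordinates with $s_1(r)\neq0$. Add to $s_2$ a small general multiple of a section supported on $A$ with a simple zero at $r$. This deforms $f$ through combs and makes $f|_A$ an immersion at $r$. Such a section exists if $L|_A(-\sum_{r'\in A}r')$ has no base point, which holds unless $A$ is elliptic of degree $2$. In that case $A$ is a double cover of a line. We can move one of its branch points while keeping $f_*[C]$ and the images of the marked points fixed, so the component is negligible.
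\end{proof}

\subsection{Recursive formulas}\label{recursive}

Let $\La$ consist of a general linear space $\Gamma_p\subset H$ for each contact point $p$, and a general linear space $\Delta_u\subset\proj^n$ for each free point $u$, all of prescribed dimensions. Write $W(\La)$ for the closure of the locus in $W^\circ$ where each marked point is mapped to its linear space. Define $Y_\theta(\La)$ from the combs of type $\theta$ in the same way.

Let $E=\dim\Delta_q\geq1$. Let $\La^-$ be obtained by cutting $\Delta_q$ with a general hyperplane. For a contact point $p$, let $\La_p$ be obtained by forgetting $q$ and replacing $\Gamma_p$ by $\Gamma_p\cap\Delta_q$. This is a general subspace of $H$ of dimension $\dim\Gamma_p+E-n$, empty if that number is negative.

\begin{tm}\label{divisors}
On $W(\La)$ the cycle $[W(\La^-)]$ is rationally equivalent to the divisor $\{f(q)\in H\}$, and this divisor equals
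\begin{equation}\label{main}
\sum_\theta\mu(\theta)\,[Y_\theta(\La)]+R.
\end{equation}
Here $R=0$ if $g=0$. If $g=1$, then $R$ is effective, and its components are negligible and consist of special maps. Modulo negligible divisors, (\ref{main}) equals
\begin{equation}\label{main2}
\sum_p m_p\,[W(\La_p)]+\sum_{\theta:\ \deg f|_{C(0)}>0}\mu(\theta)\,[Y_\theta(\La)],
\end{equation}
where $W(\La_p)$ is embedded by attaching a contracted $\proj^1$ carrying $p$ and $q$. For $n\geq2$ the same holds on coarse moduli spaces (modulo negligible divisors if $g=1$).
\end{tm}

\begin{proof}
When there are no incidence conditions, (\ref{main}) follows from Propositions \ref{list} and \ref{chart} and Lemma \ref{special}. Now impose the conditions one general hyperplane at a time. By Bertini's theorem, each hyperplane cuts $W$ and every component of $D$ properly and with multiplicity one. Moreover, prescribed dense open subsets of these remain dense after cutting. We therefore arrive at $W(\La)$ and the $Y_\theta(\La)$, of the expected dimensions. Intersections with Cartier divisors commute [F, Theorem 2.4], so the equality of cycles persists. Negligible components remain negligible, because the conditions involve only the images of the marked points. One more general hyperplane at $q$ cuts out $W(\La^-)$, and it is linearly equivalent to $H$.

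A contracted spine is rational, and carries $q$, a contact point $p$ and a node. If it carries any further special point, moving these points shows that the components of $Y_\theta(\La)$ are negligible. Otherwise there is a single node $r$, with $m_r=m_p$ by Y3, and deleting the spine identifies $Y_\theta(\La)$ with $W(\La_p)$. This gives (\ref{main2}). The last assertion follows from Lemma \ref{aut}, since having no automorphisms is an open condition.
\end{proof}

We now restate this for numbers, in the notation of [V]. Encode $\La$ by $\ce=(d,\vh,\vi)$. Here $h_{m,e}$ is the number of contact points with $m_p=m$ and $\dim\Gamma_p=e$, and $i_e$ is the number of free points with $\dim\Delta_u=e$. When $W(\La)$ is finite, write $\#W_g(\ce)$ for its number of points. With $\vep$ denoting standard basis vectors, $\La^-$ and $\La_p$ correspond to
$$\ce^-=(d,\ \vh,\ \vi-\vep_E+\vep_{E-1}),\qquad
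\ce'(m,e)=(d,\ \vh-\vep_{m,e}+\vep_{m,e+E-n},\ \vi-\vep_E).$$
We set $\#W_g(\ce'(m,e))=0$ if $e+E<n$.

A {\em splitting} is a decomposition $\ce=\ce(0)+\dots+\ce(l)$ with $d(0)>0$, $i_E(0)>0$, and
$$m^k:=d(k)-\sum_{m,e}m\,h_{m,e}(k)>0\qquad(1\leq k\leq l).$$
The number of ways to distribute the marked points accordingly, with $q$ in part $0$, is the product of multinomial coefficients
$$\kappa=\binom{\vh}{\vh(0),\dots,\vh(l)}\binom{\vi-\vep_E}{\vi(0)-\vep_E,\ \vi(1),\dots,\vi(l)}.$$
Fix one such distribution, and consider the combs satisfying $\La$ in which $C(k)$ has degree $d(k)$ and carries part $k$. In genus $0$, let $\#Y$ be their number. In genus $1$, let $\#Y^a$ count those with $C(1)$ elliptic, and $\#Y^c$ those with $C(0)$ elliptic. Let $\#\tilde Y^b_j$ count those in which $C(1)$ has two nodes, together with an ordering of these nodes for which the multiplicities are $j$ and $m^1-j$. Finally, let $\Aut_k$ be the group of permutations preserving the list $\ce(k),\dots,\ce(l)$.

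\begin{tm}\label{numbers}
Suppose $W(\La^-)$ has expected dimension $0$. In genus $0$,
$$\#W_0(\ce^-)=\sum_{m,e}m\,h_{m,e}\,\#W_0(\ce'(m,e))
+\sum\frac{\kappa\,m^1\cdots m^l}{|\Aut_1|}\,\#Y.$$
In genus $1$,
\begin{align*}
\#W_1(\ce^-)={}&\sum_{m,e}m\,h_{m,e}\,\#W_1(\ce'(m,e))
+\sum\frac{\kappa\,m^1\cdots m^l}{|\Aut_2|}\,\#Y^a\\
&+\frac12\sum\frac{\kappa\,m^2\cdots m^l}{|\Aut_2|}\sum_{j=1}^{m^1-1}j\,(m^1-j)\,\#\tilde Y^b_j
+\sum\frac{\kappa\,m^1\cdots m^l}{|\Aut_1|}\,\#Y^c.
\end{align*}
The unlabeled sums are over splittings, taken up to reordering $\ce(k),\dots,\ce(l)$ in a term divided by $|\Aut_k|$.
\end{tm}

\begin{proof}
If $n=1$, the formula for $w$ shows that the expected dimension is $0$ only when $g=0$ and $d=1$, and the identity reads $1=1$. Let $n\geq2$. Then $W(\La)$ is empty or a proper curve, so it has no negligible divisors. Take degrees in (\ref{main2}). By Lemma \ref{aut} and Bertini's theorem, each degree is a number of points. Grouping the contact points by $(m,e)$ gives the first sum in each formula.

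It remains to group the types by splitting. Every rational tooth with one node carries a marked point. Indeed, an unmarked one of degree $m$ would move with $n(m+1)-2$ parameters, and fixing the image of its node would leave $nm-1>0$ of them, although $Y_\theta(\La)$ is finite. So the teeth permuted by $\Aut_k$ are distinguished by their marked points, and each comb arises from exactly $|\Aut_k|$ of the $\kappa$ distributions. A comb of shape b) also has two orderings of the nodes on $C(1)$, which accounts for the factor $\frac12$. Its weight $\mu(\theta)$ is $j(m^1-j)m^2\cdots m^l$, and in the other cases the weight is $m^1\cdots m^l$.
\end{proof}

To run the recursion, one expresses the comb counts on the right through curves of lower degree and curves in $H$. This is a separate computation, for which see [V, Proposition 2.17 and Section 3.5]; shape b) is written out there for $n\leq3$. It is not used in the proofs above.

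\subsection{Curves of higher genus}

Steps 1 and 2 of Proposition \ref{list} and the proof of Proposition \ref{chart} make no use of the hypothesis $g\leq1$. So for any $g$, if $W^\circ$ is restricted to nonspecial maps, formula (\ref{main}) holds with an effective $R$ consisting of special maps. The low genus is needed to describe these maps (Lemma \ref{special}) and to show that $R$ is negligible. We make no claim about $R$ when $g\geq2$.

\begin{thebibliography}{ACW}

\bibitem[ACW]{ACW} D. Abramovich, C. Cadman and J. Wise, {\em Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. {\bf 4} (2017); arXiv:1004.0981.

\bibitem[BNR]{BNR} L. Battistella, N. Nabijou and D. Ranganathan, {\em Curve counting in genus one: elliptic singularities and relative geometry}, Algebr. Geom. {\bf 8} (2021); arXiv:1907.00024.

\bibitem[CH]{CH} L. Caporaso and J. Harris, {\em Counting plane curves of any genus}, Invent. Math. {\bf 131} (1998), 345--392.

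\bibitem[EH]{EH} D. Eisenbud and J. Harris, {\em Limit linear series: basic theory}, Invent. Math. {\bf 85} (1986), 337--371.

\bibitem[F]{F} W. Fulton, {\em Intersection Theory}, Springer, 1984.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, {\em Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997), 45--96.

\bibitem[Ga]{Ga} A. Gathmann, {\em Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. {\bf 115} (2002), 171--203; arXiv:math/9908054.

\bibitem[Ge]{Ge} E. Getzler, {\em Intersection theory on $\mbar_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. {\bf 10} (1997), 973--998.

\bibitem[Kl]{Kl} S. Kleiman, {\em The transversality of a general translate}, Compositio Math. {\bf 28} (1974), 287--297.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, {\em Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994), 525--562.

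\bibitem[L]{L} J. Li, {\em Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. {\bf 57} (2001), 509--578.

\bibitem[V]{V} R. Vakil, {\em The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. {\bf 529} (2000), 101--153. Our numbering refers to the 1997 preprint, arXiv:alg-geom/9709007.

\end{thebibliography}

\end{document}
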